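\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\area}{\operatorname{area}}
\newcommand{\RH}{\mathcal{RH}_{\theta}(P)}
\newcommand{\OH}{\mathcal{OH}_{\theta}(P)}
\newcommand{\CH}{\mathcal{CH}(P)}
\newcommand{\Os}{\mathcal{O}}

\title{Minimum-area rectilinear convex hull under rotation\\ by scanning and merging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a planar set $P$ of $n$ points and its rectilinear convex hull $\RH$ with
respect to axes rotated by $\theta$. Alegr\'ia-Galicia, Orden, Seara, and Urrutia proved
that the hull of smallest (or largest) area over all $\theta$ can be found in optimal
$O(n\log n)$ time and $O(n)$ space. We give a short, self-contained proof. We express the
area through running maxima and minima taken in two orders of $P$ that do not depend on
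$\theta$, and we evaluate this expression for all $\theta$ at once with Graham's scan and
list merging. General position is not required. The method extends to the $\Os$-hull for
any finite set $\Os$ of at least two lines.
\end{abstract}

\section{Introduction}

In restricted-orientation convexity~\cite{FW}, a set is required to have connected
intersections only with the lines parallel to those of a given set $\Os$. When $\Os$
consists of the coordinate axes, the corresponding hull of a point set $P$ is the
\emph{rectilinear convex hull}, which we take in the sense of Ottmann et al.~\cite{OSW}:
it is what remains of the plane once all open axis-parallel quadrants avoiding $P$ are
deleted. This hull is bounded by four staircases, it may be disconnected, and it changes
when the axes rotate.

Bae et al.~\cite{Bae} asked for the rotation that gives the smallest area. They showed
that the hull undergoes $O(n)$ combinatorial changes, and solved the problem in $O(n^2)$
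time. Alegr\'ia-Galicia et al.~\cite{AOSU}, following the preliminary version~\cite{AGRSU},
reached the optimal $O(n\log n)$ time. They maintain the staircases with results of Avis
et al.~\cite{Avis} and D\'iaz-B\'a\~nez et al.~\cite{DB}. Their main effort goes into the
\emph{overlaps}, the rectangles where opposite empty quadrants meet. To find these, they
build the chain of circular arcs traced by the corners of the staircases, prove through a
series of geometric lemmas that it crosses itself $O(n)$ times, locate the crossings by a
plane sweep, and convert them into events for an angular sweep.

\subsection{Our work}

We prove the theorem of~\cite{AOSU} without maintaining either staircases or overlaps.
Throughout a quarter turn, the order of $P$ by the \emph{unrotated} $y$-coordinate is
compatible with dominance in the rotated coordinates. This gives a formula for the area in
terms of the increments of prefix maxima and suffix minima. The increments are what
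Graham's scan~\cite{Graham} pops from its stack, and the overlaps are determined by them
through an identity, so they need neither a count nor an algorithm of their own.

Several ingredients have precedents. Inclusion--exclusion for the area, followed by
optimization on each angular interval, comes from Bae et al.~\cite{Bae}, and the
optimality argument is that of~\cite{AOSU}. A fixed vertical order is used in~\cite{Obeta}
for the different problem in which one axis stays horizontal. As we recall it, the
algorithm of Avis et al.~\cite{Avis} for unoriented maxima also exploits that a
right-angled wedge contains a coordinate direction. Our Lemma~\ref{lem:scan} is the form
of Graham's scan with which Wang~\cite{Wang} computes the zone of a line in an arrangement.
Indeed, in the dual arrangement the side lengths of the overlaps are, up to scaling, widths
of cells of a zone, and our identity for them parallels his description of such a cell as
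the intersection of two regions. Everything needed for the upper bounds is proved below.

\subsection{Our contributions}

\begin{itemize}
\item We give a new proof that $\RH$ of minimum (or maximum) area can be found in optimal
$O(n\log n)$ time and $O(n)$ space, valid for every point set (Theorem~\ref{thm:main}).

\item We apply the same proof to the $\Os$-hull of $k$ lines (Theorem~\ref{thm:O}). This
recovers the corresponding area result of~\cite{AOSU} and removes its hypothesis that
consecutive lines form angles of at most $\frac{\pi}{2}$.
\end{itemize}

\section{Rectilinear hull of a point set}\label{sec:rect}

Throughout, $P$ has $n\ge2$ points. We work in the real RAM with square roots, and
represent an angle by its cosine and sine. We write $t_+=\max\{t,0\}$,
$[i]=\{1,\dots,i\}$, and $\Delta f_i=f_{i+1}-f_i$. The rotated coordinates are
\[
  u=x\cos\theta+y\sin\theta,\qquad v=-x\sin\theta+y\cos\theta .
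\]
Quadrants have sides parallel to the $u$- and $v$-axes, and the four quadrants at an apex
are numbered counterclockwise in the usual way. A set is \emph{$P$-free} if it is disjoint
from $P$, and $\RH$ is the complement of the union of all $P$-free open quadrants. Since
$P$ is finite, an equivalent definition is that $z\in\RH$ if and only if all four closed
quadrants with apex $z$ meet $P$. The hull has period $\frac\pi2$ in $\theta$, so we
assume $\theta\in[0,\frac\pi2]$.

\subsection{A formula for the area}\label{sub:formula}

When measuring areas we disregard the finitely many lines through points of $P$ parallel
to the rotated axes. Let $B$ be the bounding box of $P$ in the coordinates $(u,v)$, and
let $R_q$ be the set of points of $B$ whose $q$-th quadrant is $P$-free. Two adjacent
quadrants form a half-plane, which meets $P$ if their apex is in $B$. Hence $R_1\cup R_3$
and $R_2\cup R_4$ are disjoint, and
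\begin{equation}\label{eq:area}
  \area(\RH)=\area(B)-\area(R_1\cup R_3)-\area(R_2\cup R_4).
\end{equation}
Rotating $P$ by $\frac\pi2$ exchanges the last two terms, so we study only the last one.

Label the points $p_1,\dots,p_n$ by nondecreasing $y$-coordinate, breaking ties
arbitrarily, and let $(u_i,v_i)$ be the rotated coordinates of $p_i$. Since
$y=u\sin\theta+v\cos\theta$, this one labeling satisfies, for every
$\theta\in[0,\frac\pi2]$,
\begin{equation}\label{eq:order}
  j<i\quad\Longrightarrow\quad u_j\le u_i\ \text{ or }\ v_j\le v_i .
\end{equation}
Define four sequences, each nondecreasing in $i$, by
\[
  a_i=\max_{j\le i}u_j,\qquad b_i=\min_{j\ge i}u_j,\qquad
  c_i=\max_{j\le i}v_j,\qquad d_i=\min_{j\ge i}v_j .
\]
Thus $B=[b_1,a_n]\times[d_1,c_n]$. For $1\le i<n$ put
\begin{equation}\label{eq:gaps}
  g_i=(\Delta a_i+\Delta b_i-|\Delta u_i|)_+,\qquad
  h_i=(\Delta c_i+\Delta d_i-|\Delta v_i|)_+ .
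\end{equation}

\begin{lemma}\label{lem:formula}
With all indices ranging over $[n-1]$,
\[
  \area(R_2\cup R_4)=\sum_{i\le j}\Delta d_i\,\Delta a_j
  +\sum_{i\le j}\Delta b_i\,\Delta c_j-\sum_i g_ih_i .
\]
\end{lemma}

\begin{proof}
For $z\in B$ with rotated coordinates $(s,t)$, let $L=\{j:u_j<s\}$ and $M=\{j:v_j<t\}$.
Both are nonempty proper subsets of $[n]$. We have $z\in R_4$ exactly when $M\subseteq L$,
and $z\in R_2$ exactly when $L\subseteq M$.

Let $i=\max M$. If $M\subseteq L$, then by~\eqref{eq:order} each $j<i$ has
$u_j\le u_i<s$ or $v_j\le v_i<t$, and so belongs to $L\cup M=L$. Therefore
\begin{equation}\label{eq:prefix}
  M\subseteq L\quad\Longleftrightarrow\quad M\subseteq[i]\subseteq L ,
\end{equation}
and in this case $i<n$. Now $\max M=i$ means $d_i<t<d_{i+1}$, while $[i]\subseteq L$ means
$s>a_i$. So $R_4$ is the disjoint union of the rectangles
$(a_i,a_n)\times(d_i,d_{i+1})$. As $a_n-a_i=\sum_{j\ge i}\Delta a_j$, its area is the
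first sum. Exchanging $u$ and $v$ shows that the area of $R_2$ is the second sum.

By~\eqref{eq:prefix}, $z\in R_2\cap R_4$ if and only if $L=M=[i]$ for some $i<n$, that is,
$a_i<s<b_{i+1}$ and $c_i<t<d_{i+1}$. Hence
\[
  \area(R_2\cap R_4)=\sum_i(b_{i+1}-a_i)_+\,(d_{i+1}-c_i)_+ .
\]
It remains to check that $(b_{i+1}-a_i)_+=g_i$; the proof that $(d_{i+1}-c_i)_+=h_i$ is the
same. Since $u_i\le a_i$ and $b_{i+1}\le u_{i+1}$, both
\[
  \Delta a_i=(u_{i+1}-a_i)_+\qquad\text{and}\qquad\Delta b_i=(b_{i+1}-u_i)_+
\]
are at least $(b_{i+1}-a_i)_+$ and at most $(\Delta u_i)_+$. If one of them vanishes, then
so do $(b_{i+1}-a_i)_+$ and $g_i$. Otherwise $\Delta u_i>0$ and
$\Delta a_i+\Delta b_i-\Delta u_i=b_{i+1}-a_i$.
\end{proof}

\subsection{Computing the area as a function of $\theta$}\label{sub:compute}

We now let $\theta$ vary. Each $u_i$ and $v_i$ is a \emph{sinusoid}, meaning a linear form
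in $(\cos\theta,\sin\theta)$. A nonzero sinusoid changes sign at each of its zeros, and has
at most one zero in an interval shorter than $\pi$.

All our functions are continuous, and piecewise linear or quadratic forms in
$(\cos\theta,\sin\theta)$. We store a function as the sorted list of its pieces, whose
number is its \emph{size}. The sum of two functions, or the product of two piecewise
sinusoids, is obtained in linear time by merging their lists, and has no new breakpoints.
For a piecewise sinusoid $f$, the functions $f_+$ and $|f|$ are also obtained in linear
time, and have at most twice the size of $f$.

\subsubsection{The increments}

\begin{lemma}\label{lem:scan}
Let $f_1,\dots,f_n$ be sinusoids on a closed interval $I$ shorter than $\pi$, with
$f_1\le\dots\le f_n$ at one endpoint of $I$, and let $m_i=\max_{j\le i}f_j$. Then
$\Delta m_1,\dots,\Delta m_{n-1}$ are piecewise sinusoids of total size $O(n)$, and can be
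computed in $O(n)$ time.
\end{lemma}

\begin{proof}
By symmetry, assume that the endpoint is the left one. For $j\le i$ the sinusoid
$f_{i+1}-f_j$ is nonnegative there, so the set where it is nonnegative is an initial
segment of $I$. The intersection of these segments,
$J=\{\theta\in I: f_{i+1}\ge m_i\}$, is then an initial segment too.

Keep the pieces of $m_i$ on a stack with the leftmost on top, starting from $m_1=f_1$. To
pass to $m_{i+1}$, pop pieces as long as $f_{i+1}\ge m_i$ at the right end of the top
piece. If a piece remains, $J$ ends where that piece meets $f_{i+1}$, and we trim the piece
there; otherwise $J=I$. Then push $f_{i+1}$ with domain $J$, unless $J$ is a single point.

The function $\Delta m_i$ equals $f_{i+1}-m_i$ on $J$ and zero elsewhere. If the step
popped $r$ pieces, then $\Delta m_i$ has size at most $r+2$ and is written down in
$O(r+1)$ time. At most $n$ pieces are ever pushed, so at most $n$ are popped.
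\end{proof}

The $y$-coordinate of $p_i$ equals $u_i$ at $\theta=\frac\pi2$ and $v_i$ at $\theta=0$.
Lemma~\ref{lem:scan} therefore applies to
\[
  (u_1,\dots,u_n),\quad(-u_n,\dots,-u_1),\quad(v_1,\dots,v_n),\quad(-v_n,\dots,-v_1),
\]
and yields all the functions $\Delta a_i$, $\Delta b_i$, $\Delta c_i$, and $\Delta d_i$,
respectively.

\subsubsection{The sums}

\begin{lemma}\label{lem:merge}
Given piecewise sinusoids $F_i,G_i$, $i\in[n-1]$, of total size $O(n)$, the functions
\[
  \sum_iF_i,\qquad\sum_iG_i,\qquad\sum_iF_iG_i,\qquad\sum_{i\le j}F_iG_j
\]
have size $O(n)$, and can be computed in $O(n\log n)$ time and $O(n)$ space.
\end{lemma}

\begin{proof}
Split the range of indices into a first half $X$ and a second half $Y$, and compute the
four sums recursively for each. Add the corresponding results, and add the product
$(\sum_{i\in X}F_i)(\sum_{j\in Y}G_j)$ to the fourth. Every breakpoint of a result is a
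breakpoint of an input function in its range. So the sizes of the results, and the time
for these merges, are linear in the total size of the inputs in the range. Each of the
$O(\log n)$ levels of the recursion thus costs $O(n)$ time. We discard results once they
are merged, so those stored at any moment belong to disjoint ranges and take $O(n)$ space.
\end{proof}

\subsection{Minimum area}\label{sub:min}

The complete algorithm is as follows.

\begin{enumerate}
\item \textbf{Scan.} Sort $P$ by $y$-coordinate. Compute all
$\Delta a_i,\Delta b_i,\Delta c_i,\Delta d_i$ by Lemma~\ref{lem:scan}, and all $g_i,h_i$
by~\eqref{eq:gaps}. These functions have total size $O(n)$.

\item \textbf{Merge.} Compute $\area(R_2\cup R_4)$ by Lemmas~\ref{lem:formula}
and~\ref{lem:merge}. The latter also gives $a_n=u_1+\sum_i\Delta a_i$ and
$b_1=u_n-\sum_i\Delta b_i$, likewise $c_n$ and $d_1$, and hence
$\area(B)=(a_n-b_1)(c_n-d_1)$.

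\item \textbf{Optimize.} Repeat Steps 1 and 2 on $P$ rotated by $\frac\pi2$ to get
$\area(R_1\cup R_3)$, and form the function~\eqref{eq:area}. It has $O(n)$ pieces, each of
the form $C+D\cos2\theta+E\sin2\theta$. Minimize (or maximize) each piece on its closed
interval in constant time, and keep the best angle $\theta$.

\item \textbf{Report.} For this angle, sort $P$ by $u$. By the definition with closed
quadrants, the section of $\RH$ by a line $u=s$ is the intersection of two intervals: the
one spanned by $\{v_j:u_j\le s\}$ and the one spanned by $\{v_j:u_j\ge s\}$. One pass from
each side computes these intervals for all $s$. Their endpoints trace the four staircases,
and their intersections give the hull from left to right.
\end{enumerate}

Every step takes $O(n\log n)$ time and $O(n)$ space. For optimality we argue as
in~\cite{AOSU}. Each vertex $p$ of the convex hull $\CH$ is a vertex of a staircase,
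because a closed half-plane that meets $P$ only in its boundary point $p$ contains a closed
quadrant with apex $p$. Given the staircases, we can merge their points of $P$ by
$u$-coordinate and obtain $\CH$ by Graham's scan, in linear time. Constructing the convex
hull of $n$ points requires $\Omega(n\log n)$ time in the algebraic computation tree
model~\cite{PS}, so reporting $\RH$ does too. We have proved the following.

\begin{theorem}\label{thm:main}
For any set $P$ of $n$ points in the plane, an angle $\theta\in[0,2\pi)$ that minimizes (or
maximizes) $\area(\RH)$, together with the hull $\RH$, can be found in $O(n\log n)$ time and
$O(n)$ space. These bounds are optimal.
\end{theorem}

\section{$\Os$-hull of a point set}

We finish by showing that the case of more lines reduces to the computation above.

\subsection{Definitions}

Let $\Os$ consist of $k\ge2$ lines through the origin, all rotated by $\theta$. They form
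rays $r_1,\dots,r_{2k}$ in counterclockwise order, with indices modulo $2k$. Let $\ell_i$
be the line containing $r_i$, and let $S_i$ be the sector from $r_i$ to $r_{i+1}$, of angle
$\alpha_i$. The wedge $W_i=S_{i+1}\cup\dots\cup S_{i+k-1}$ has angle
$\Theta_i=\pi-\alpha_i$, and we put $\Theta=\min_i\Theta_i$. Following~\cite{AOSU}, $\OH$
is the complement of the union of all $P$-free open translates of the wedges $W_i$.
Equivalently, $z\in\OH$ if and only if every closed wedge $z+W_i$ meets $P$. It suffices to
consider $\theta\in[0,\pi]$.

For each line of $\Os$ take the narrowest parallel strip containing $P$. Let $B$ be the
intersection of all $k$ strips. For $i\in[k]$, let $D_i$ be the set of points $z$ that lie
in the strips of both $\ell_i$ and $\ell_{i+1}$ and for which $z+W_i$ or $z+W_{i+k}$ is
$P$-free.

\subsection{Minimum area}

\begin{lemma}\label{lem:O}
$\area(\OH)=\area(B)-\sum_{i=1}^k\area(D_i)$.
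\end{lemma}

\begin{proof}
Disregard the lines through points of $P$ parallel to those of $\Os$, and place the origin
at the point $z$ under consideration. Then $z$ is in the strip of $\ell_j$ exactly when
both half-planes bounded by $\ell_j$ meet $P$. Each such half-plane contains a wedge, so
$\OH\subseteq B$. By definition, the sets $D_i$ avoid $\OH$ and cover $B\setminus\OH$.

Let $z\in D_i$, say with $W_i$ being $P$-free. The half-planes $S_i\cup W_i$ and
$W_i\cup S_{i+k}$ are bounded by $\ell_i$ and $\ell_{i+1}$, so they meet $P$. Hence both
opposite sectors $S_i$ and $S_{i+k}$ meet $P$. Every half-plane bounded by some $\ell_j$
contains one of these sectors, so $z\in B$. So does every wedge other than $W_i$ and
$W_{i+k}$, so $z$ is in no other $D_j$. Thus the $D_i$ partition $B\setminus\OH$.
\end{proof}

\paragraph{The regions $D_i$.}
Let $u$ and $v$ be the signed distances to $\ell_{i+1}$ and $\ell_i$ that are positive
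inside $S_i$. In these coordinates, which multiply areas by the constant $\sin\Theta_i$,
the set $D_i$ is the set $R_2\cup R_4$ of Section~\ref{sec:rect}. The gradient of $v$ is
that of $u$ turned counterclockwise by $\Theta_i$. On an interval
$I=[\theta_0,\theta_0+\Theta_i]$, let $y$ denote the function $v$ at the left endpoint.
It equals $u$ at the right endpoint, and is a nonnegative combination of $u$ and $v$ for
every $\theta\in I$. These are the only properties of $y$ used in
Subsections~\ref{sub:formula} and~\ref{sub:compute}. Hence Steps 1 and 2 give $\area(D_i)$
on $I$, with $O(n)$ pieces, in $O(n\log n)$ time.

We cover $[0,\pi]$ with $\lceil\pi/\Theta_i\rceil$ such intervals. Since
$\alpha_1+\dots+\alpha_k=\pi$, at most one of $\Theta_1,\dots,\Theta_k$ is below
$\frac\pi2$. The total number of intervals is therefore $O(K)$, where $K=k+1/\Theta$.

\paragraph{The polygon $B$.}
Let $w_i=\max_{p\in P}\langle p,e_i\rangle$, where $e_i$ is the unit normal to the left of
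$r_i$. As a function of $\theta$, this is a piecewise sinusoid of size $O(n)$, which is read
off $\CH$ in linear time. The side of $B$ with outer normal $e_i$ has length
\[
  \lambda_i=\frac{w_{i+1}-w_i\cos\alpha_i}{\sin\alpha_i}
           +\frac{w_{i-1}-w_i\cos\alpha_{i-1}}{\sin\alpha_{i-1}},
\]
possibly zero, and $\area(B)=\frac12\sum_{i=1}^{2k}w_i\lambda_i$.

\medskip
By Lemma~\ref{lem:O}, the area of $\OH$ is now a sum of $3k$ functions of total size
$O(Kn)$. We add them by balanced merging in $O(Kn\log k)$ time, and optimize each piece as
in Step~3. For the best angle, Step~4 in each of the $k$ coordinate systems above produces
the staircases of $W_i$ and $W_{i+k}$ and their overlaps. These describe $\OH$, and take
$O(kn\log n)$ time in total. This gives our last result.

\begin{theorem}\label{thm:O}
For any set $\Os$ of $k\ge2$ lines through the origin, a hull $\OH$ of minimum (or maximum)
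area over all $\theta$ can be found in $O\big((k+\frac1\Theta)\,n\log(kn)\big)$ time and
$O\big((k+\frac1\Theta)\,n\big)$ space.
\end{theorem}

For $\Theta\ge\frac\pi2$ these are the bounds $O(kn\log n)$ and $O(kn)$ of~\cite{AOSU},
where $\log(kn)$ is counted as $O(\log n)$.

\end{document}
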